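\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\def\R{\mathbb R}
\numberwithin{equation}{section}

\title[Finite distortion curves: a short proof]{Finite distortion curves: A short proof of continuity, differentiability and Lusin's (N) property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hitruhin and Tsantaris showed that, for certain forms $\omega$, a finite distortion $\omega$-curve with sufficiently exponentially integrable distortion is continuous, is differentiable almost everywhere and has Lusin's (N) property. We give a short proof based on Lipschitz truncation and Stokes' theorem. It uses neither reverse H\"older inequalities nor the theory of mappings of finite distortion. The same argument covers every bounded volume form, so their condition (D) can be removed.
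\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\R^n$, $n\geq2$. A map $f\in W^{1,1}_{loc}(\Omega,\R^n)$ has \emph{finite distortion} if its Jacobian $J_f$ is locally integrable and $|Df|^n\leq K_fJ_f$ almost everywhere, for a measurable function $K_f\colon\Omega\to[1,\infty)$. Here $|Df|$ is the operator norm. As soon as $\exp(\lambda K_f)$ is locally integrable for one $\lambda>0$, the map has a continuous representative, which is differentiable almost everywhere and sends null sets to null sets. See \cite{IKO,KKM2} and the monographs \cite{HK,IM}.

Pankka \cite{Pankka} extended the theory of bounded distortion to targets $\R^m$, $m\geq n$, by replacing the Jacobian with the pullback of an $n$-form. The regularity of these \emph{quasiregular curves} was studied in \cite{OP}, and Hitruhin and Tsantaris \cite{HT} went on to allow unbounded distortion. To state their definition, call a smooth, closed, nowhere vanishing $n$-form $\omega$ on $\R^m$ an \emph{$n$-volume form}, and write
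\[
\|\omega\|(y)=\sup_{|v_i|\leq1}|\omega_y(v_1,\dots,v_n)|,\qquad
\star f^*\omega=\omega_{f}(\partial_1f,\dots,\partial_nf).
\]

\begin{definition}
A map $f\in W^{1,1}_{loc}(\Omega,\R^m)$ is a \emph{finite distortion $\omega$-curve} if $\star f^*\omega\in L^1_{loc}(\Omega)$ and, for some measurable $K_f\colon\Omega\to[1,\infty)$,
\begin{equation}\label{distortion}
(\|\omega\|\circ f)\,|Df|^n\leq K_f\,(\star f^*\omega)\quad\text{a.e. in }\Omega.
\end{equation}
\end{definition}

An $n$-volume form is \emph{bounded} if $\|\omega\|$ lies between two positive constants. In that case we put
\[
\kappa_\omega=\frac{\sup\|\omega\|}{\inf\|\omega\|}.
\]
A map $f\colon\Omega\to\R^m$ has \emph{Lusin's (N) property} if $\mathcal H^n(f(E))=0$ for every Lebesgue null set $E\subset\Omega$. The examples in \cite{HT} show that for curves both continuity and the (N) property can fail when $\lambda$ is small. The main result of that paper says that large $\lambda$ restores them. We prove it in the following form.

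\begin{theorem}\label{main}
There is a constant $c_1=c_1(n)>0$ with the following property. Let $\omega$ be a bounded $n$-volume form on $\R^m$ and let $f\colon\Omega\to\R^m$ be a finite distortion $\omega$-curve. If $\exp(\lambda K_f)\in L^1_{loc}(\Omega)$ for some $\lambda>n\kappa_\omega/c_1$, then $f$ has a representative which is continuous, is differentiable almost everywhere and has Lusin's (N) property.
\end{theorem}

For constant coefficient forms $\kappa_\omega=1$, and this is \cite[Theorem 1.4]{HT}. (Numbering and comparisons refer to the September 2022 arXiv version of \cite{HT}.) For a bounded form $\omega=\sum_I\phi_I\,dx_I$ we have $\|\omega\|\leq\sum_I|\phi_I|$, so $\kappa_\omega$ is at most the ratio $|\omega|_{\ell_1}/|\omega|_{inf}$ used there. Hence we also obtain \cite[Theorem 1.5]{HT}, and without its condition (D), a hypothesis on the local dominance of a single minor of $Df$.

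As in \cite{HT}, the theorem comes from higher integrability. The next result contains \cite[Theorems 1.7 and 1.8]{HT}, which assume in addition condition (D) and $f\in W^{1,n}_{loc}$, respectively. For the standard volume form of $\R^n$ it is due to Faraco, Koskela and Zhong \cite{FKZ}.

\begin{theorem}\label{higher}
There is a constant $c_1=c_1(n)>0$ such that, if $\omega$ is a bounded $n$-volume form and $f$ is a finite distortion $\omega$-curve with $\exp(\lambda K_f)\in L^1_{loc}(\Omega)$ for some $\lambda>0$, then
\[
(\star f^*\omega)\log^a(e+\star f^*\omega)\quad\text{and}\quad|Df|^n\log^{a-1}(e+|Df|)
\]
are locally integrable for every $a\leq c_1\lambda/\kappa_\omega$.
\end{theorem}

The proof in \cite{HT} has two branches. Under condition (D), the theorem of \cite{FKZ} is applied to coordinate projections of $f$. For constant coefficients, a Caccioppoli inequality gives a weak reverse H\"older inequality, and a long argument modelled on \cite{FKZ} supplies a Gehring lemma for it. Both branches end by invoking theorems of Kauhanen, Koskela and Mal\'y \cite{KKM}.

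Our argument uses the closedness of $\omega$ only through the identity $\int v^*\omega=0$ for compactly supported Lipschitz maps $v$. We extend $f$ from a ball to a compactly supported map and apply this identity to the Lipschitz truncations of the extension. The result is a linear differential inequality in the truncation level, which can be integrated at once. All the quantities involved are finite from the outset, so no preliminary $W^{1,n}$ bound is needed. Nor do we split $\omega$ into coordinate forms, which is why condition (D) disappears and $c_1$ does not depend on $m$.

The individual tools are known. Lipschitz truncation is due to Liu \cite{Liu} and Acerbi and Fusco \cite{AF}, and Lewis \cite{Lewis} used it to raise the integrability of very weak solutions. For $m=n$, estimates for the Jacobian on level sets of a maximal function are a standard device, also for proving that its integral vanishes. The works \cite{IM,IKMS,FKZ,FZ} are the closest predecessors of our Lemma \ref{key}; see also \cite[Lemma 3.3]{BKS} and \cite{Schiffer} for related recent work. Integrating a level set inequality against a logarithmic weight is likewise a step in \cite{FKZ,HT}. The gain of integrability in Lemma \ref{extension} is of the kind exploited by Fonseca and Mal\'y \cite{FM}; see also \cite{CKP}. The passage from higher integrability to the three properties, through an oscillation bound of Rad\'o--Reichelderfer type, follows \cite{KKM}. Our contribution is to combine these ideas into one direct argument for curves. We prove everything we use apart from textbook real analysis.

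Section \ref{prelim} contains three elementary lemmas on Sobolev maps. Theorem \ref{higher} is proved in Section \ref{sechigher} and Theorem \ref{main} in Section \ref{secmain}.

\section{Preliminaries on Sobolev maps}\label{prelim}

The letter $C$ denotes constants depending only on $n$, unless other parameters are displayed. Cubes are closed, $u_Q$ is the mean of $u$ over $Q$, and $M$ is the Hardy--Littlewood maximal operator.

We recall two classical inequalities. If $0\leq g\in L^1(\R^n)$ and $t>0$, then \cite[Chapter I, \S1]{Stein}
\begin{equation}\label{weak}
|\{Mg>2t\}|\leq\frac Ct\int_{\{g>t\}}g.
\end{equation}
If $u$ is of class $W^{1,1}$ near a cube $Q$ and $x\in Q$ is a Lebesgue point of $u$, then
\begin{equation}\label{potential}
|u(x)-u_Q|\leq C\int_Q\frac{|Du(z)|}{|x-z|^{n-1}}\,dz.
\end{equation}
For almost every $x$ this is \cite[Lemma 7.16]{GT}, and averaging over $Q\cap B(x,r)$ with $r\to0$ gives it at all Lebesgue points. It holds for $\R^m$-valued maps with the same constant, since it can be applied to $\langle u,\xi\rangle$ for every unit vector $\xi$.

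\begin{lemma}[Lipschitz truncation]\label{truncation}
Let $u\in W^{1,1}(\R^n,\R^m)$ have compact support, let $g=|Du|$ and let $t>0$. There are a measurable set $E_t\supset\{g>t\}$ with
\[
|E_t|\leq\frac Ct\int_{\{g>t\}}g
\]
and a compactly supported $Ct$-Lipschitz map $u_t\colon\R^n\to\R^m$ such that $u_t=u$ and $Du_t=Du$ almost everywhere outside $E_t$.
\end{lemma}

\begin{proof}
Let $E_t$ be the union of $\{g>t\}$, $\{Mg>2t\}$ and the set of non-Lebesgue points of $u$. The bound on $|E_t|$ follows from \eqref{weak} and Chebyshev's inequality. For $x,y\notin E_t$, apply \eqref{potential} in a cube of side $|x-y|$ containing both points, and split the integrals into dyadic annuli. This gives
\[
|u(x)-u(y)|\leq C|x-y|\bigl(Mg(x)+Mg(y)\bigr)\leq Ct|x-y|.
\]
By Kirszbraun's theorem \cite[2.10.43]{Federer}, $u|_{\R^n\setminus E_t}$ has an extension $u_t$ with the same Lipschitz constant. Since $Mg$ tends to zero at infinity, $E_t$ is bounded, and so $u_t$ has compact support. Finally, the derivatives of two Sobolev maps agree almost everywhere on the set where the maps agree.
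\end{proof}

\begin{lemma}[Extension]\label{extension}
Let $f\in W^{1,p}_{loc}(\Omega,\R^m)$ with $p>n-1$. Every point of $\Omega$ is the centre of a ball $B\subset\subset\Omega$ such that $f|_B$ extends to a compactly supported $u\in W^{1,1}(\R^n,\R^m)$ with $|Du|\in L^{p+1}(\R^n\setminus B)$.
\end{lemma}

\begin{proof}
By Fubini's theorem we can choose the radius so that the trace of $f$ belongs to $W^{1,p}(\partial B,\R^m)$. It suffices to find a map in $W^{1,p+1}(\R^n\setminus\overline B,\R^m)$ with this trace and with bounded support. Using a partition of unity, charts and cut-off functions, we need only extend a compactly supported $\varphi\in W^{1,p}(\R^{n-1})$ to a function in $W^{1,p+1}(\R^{n-1}\times(0,1))$. Let $\psi=|\varphi|+|\nabla\varphi|$ and set
\[
v(y,s)=\fint_{|z|<1}\varphi(y+sz)\,dz,\qquad
\psi_s(y)=\fint_{|z|<1}\psi(y+sz)\,dz.
\]
Then $v(\cdot,s)\to\varphi$ in $L^p$ as $s\to0$, and $|v(y,s)|+|\nabla v(y,s)|\leq2\psi_s(y)$. Minkowski's and H\"older's inequalities give $\|\psi_s\|_p\leq\|\psi\|_p$ and $\|\psi_s\|_\infty\leq Cs^{-(n-1)/p}\|\psi\|_p$. Therefore
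\[
\int_0^1\int_{\R^{n-1}}\psi_s^{p+1}\,dy\,ds\leq C\|\psi\|_p^{p+1}\int_0^1s^{-(n-1)/p}\,ds<\infty.\qedhere
\]
\end{proof}

\begin{lemma}[Oscillation]\label{oscillation}
Let $f\in W^{1,1}_{loc}(\Omega,\R^m)$, $b>n-1$ and $\theta=1+|Df|^n\log^b(e+|Df|)$. If $x,y$ are Lebesgue points of $f$ in a cube $Q\subset\Omega$, then
\[
|f(x)-f(y)|^n\leq C(n,b)\int_Q\theta.
\]
\end{lemma}

\begin{proof}
Put $d=\diam Q$ and $w(z)=(d/|x-z|)^{1/2}$. Considering separately the cases $|Df|\leq w$ and $|Df|>w$, we see that
\[
|Df|\leq w+\theta^{1/n}\log^{-b/n}(e+w).
\]
Insert this in \eqref{potential}, apply H\"older's inequality to the second term, and use polar coordinates with $|x-z|=rd$. We get
\[
|f(x)-f_Q|\leq Cd+C\left(\int_Q\theta\right)^{\frac1n}
\left(\int_0^1\frac{dr}{r\log^{b/(n-1)}(e+r^{-1/2})}\right)^{\frac{n-1}n}.
\]
The last integral converges because $b>n-1$, and $d^n\leq C\int_Q\theta$ because $\theta\geq1$. The same estimate holds at $y$.
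\end{proof}

\section{Higher integrability by truncation}\label{sechigher}

We first treat compactly supported maps. They cannot be expected to satisfy \eqref{distortion}, so we allow an error term $h$.

\begin{lemma}\label{key}
Let $\omega$ be a smooth closed $n$-form on $\R^m$ with $\|\omega\|\leq1$. Let $u\in W^{1,1}(\R^n,\R^m)$ have compact support, and write $g=|Du|$ and $J=\star u^*\omega$. Suppose that $J\in L^1(\R^n)$ and
\begin{equation}\label{pointwise}
\frac{\beta g^n}{\log(e+g)}\leq J+h\quad\text{a.e.},
\end{equation}
where $\beta>0$ and $0\leq h\in L^1(\R^n)\cap L^r(\R^n)$ for some $r>1$. Then
\[
(J+h)\log^a(e+g)\in L^1(\R^n)
\]
for $a=c_0\beta$, where $c_0=c_0(n)>0$.
\end{lemma}

\begin{proof}
For $t\geq e^2$ consider the non-negative functions
\begin{gather*}
F(t)=\int_{\{g>t\}}(J+h),\qquad G(t)=t^{n-1}\int_{\{g>t\}}g,\\
W(t)=\int_t^\infty\frac{G(s)}{s\log s}\,ds.
\end{gather*}
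We will bound $W$ by $F$, and then $F$ by $G=-(t\log t)W'$.

Since $s^{1/2}/\log s$ increases on $[e^2,\infty)$, for $g>t$ we have
\[
\int_t^g\frac{s^{n-2}}{\log s}\,ds\leq\frac{g^{1/2}}{\log g}\int_0^gs^{n-5/2}\,ds\leq\frac{4g^{n-1}}{\log(e+g)}.
\]
Thus Fubini's theorem and \eqref{pointwise} give the first bound,
\begin{equation}\label{first}
W(t)=\int_{\{g>t\}}g\int_t^g\frac{s^{n-2}}{\log s}\,ds\,dx\leq\frac4\beta F(t)<\infty.
\end{equation}

Next take $E_t$ and $u_t$ from Lemma \ref{truncation}. The form $\omega$ is exact, so Stokes' theorem gives $\int_{\R^n}v^*\omega=0$ for every smooth compactly supported map $v$. By mollification and dominated convergence this also holds for $v=u_t$. Almost everywhere we have $\star u_t^*\omega=J$ outside $E_t$ and $|\star u_t^*\omega|\leq(Ct)^n$ on $E_t$. Hence, with $C_0=C_0(n)$,
\begin{equation}\label{stokes}
\left|\int_{\R^n\setminus E_t}J\right|\leq(Ct)^n|E_t|\leq C_0G(t).
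\end{equation}
As $W$ is finite and $\int^\infty ds/(s\log s)$ diverges, $G(t_k)\to0$ for some sequence $t_k\to\infty$. Moreover $J\in L^1$ and $|E_t|\leq C\|g\|_1/t$. Passing to the limit along $t_k$ in \eqref{stokes}, we find that $\int_{\R^n}J=0$. But then \eqref{stokes} says that $\int_{E_t}J\leq C_0G(t)$ for \emph{every} $t\geq e^2$. Since $J+h\geq0$ and $\{g>t\}\subset E_t$, H\"older's inequality for $\int_{E_t}h$ yields the second bound,
\begin{equation}\label{second}
F(t)\leq\int_{E_t}(J+h)\leq C_0G(t)+At^{-\delta},
\end{equation}
where $\delta=1-1/r>0$ and $A=\|h\|_r(C\|g\|_1)^\delta$.

Now let $a=\beta/(8C_0)$. The function $W$ is absolutely continuous, and by \eqref{first} and \eqref{second}, for almost every $t$,
\begin{align*}
C_0\bigl(W(t)\log^at\bigr)'&=\bigl(aC_0W(t)-C_0G(t)\bigr)\frac{\log^{a-1}t}{t}\\
&\leq\Bigl(At^{-\delta}-\frac12F(t)\Bigr)\frac{\log^{a-1}t}{t}.
\end{align*}
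Integrate over $[e^2,T]$, use $W(T)\geq0$ and let $T\to\infty$. This gives
\[
\frac12\int_{e^2}^\infty F(t)\frac{\log^{a-1}t}{t}\,dt
\leq2^aC_0W(e^2)+A\int_{e^2}^\infty\frac{\log^{a-1}t}{t^{1+\delta}}\,dt<\infty.
\]
By Fubini's theorem the left side equals
\[
\frac1{2a}\int_{\{g>e^2\}}(J+h)(\log^ag-2^a).
\]
Since $J+h$ is integrable, the lemma follows with $c_0=1/(8C_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Multiplying $\omega$ by a positive constant, we may assume that $\sup\|\omega\|=1$. Then \eqref{distortion} gives
\begin{equation}\label{normalized}
|Df|^n\leq\kappa_\omega K_f\,(\star f^*\omega).
\end{equation}
Let $p=n-\frac12$ and $q=n+\frac12$. By Young's inequality,
\[
|Df|^p\leq(\kappa_\omega K_f)^{2n-1}+\star f^*\omega\in L^1_{loc}(\Omega),
\]
so $f\in W^{1,p}_{loc}(\Omega,\R^m)$. Given a point of $\Omega$, take $B$ and $u$ from Lemma \ref{extension} and write $g=|Du|$, $J=\star u^*\omega$. We have $|J|\leq g^n$, and $g^q$ is integrable on
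\[
S=(\R^n\setminus B)\cup\{x\in B\colon g(x)^q\leq\exp(\lambda K_f(x))\}.
\]
As $u$ has compact support and $J=\star f^*\omega$ on $B$, it follows that $J\in L^1(\R^n)$. Put
\[
\beta=\frac{\lambda}{q\kappa_\omega},\qquad h=(1+\beta)g^n\chi_S\in L^1(\R^n)\cap L^{q/n}(\R^n).
\]
On $S$ we have $J+h\geq\beta g^n$. Outside $S$ we have $K_f<(q/\lambda)\log g$, and so $\beta g^n\leq J\log g$ by \eqref{normalized}. In both cases \eqref{pointwise} holds.

Lemma \ref{key} shows that $(J+h)\log^a(e+g)$ is integrable for $a=c_1\lambda/\kappa_\omega$, where $c_1=c_0/q$. On $B$ this function dominates $\beta g^n\log^{a-1}(e+g)$, by \eqref{pointwise}. It also dominates $n^{-a}J\log^a(e+J)$ there, because $0\leq J\leq g^n$. This proves the theorem for this value of $a$, and hence for all smaller values.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
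Take $c_1$ from Theorem \ref{higher} and put $b=c_1\lambda/\kappa_\omega-1$. Then $b>n-1$, and $\theta=1+|Df|^n\log^b(e+|Df|)$ is locally integrable.

\emph{Continuity.} By Lemma \ref{oscillation} and the absolute continuity of the integral, the restriction of $f$ to its Lebesgue points is locally uniformly continuous. It therefore extends to a continuous representative, still denoted by $f$. Lebesgue points are dense in every cube, so
\begin{equation}\label{RR}
(\diam f(Q))^n\leq C(n,b)\int_Q\theta\qquad\text{for all cubes }Q\subset\Omega.
\end{equation}

\emph{Differentiability.} Let $x$ be a Lebesgue point of $\theta$. Applying \eqref{RR} to the cube with centre $x$ and side $2|y-x|$, we obtain
\[
\limsup_{y\to x}\frac{|f(y)-f(x)|^n}{|y-x|^n}\leq2^nC(n,b)\,\theta(x)<\infty.
\]
By Stepanov's theorem \cite[3.1.9]{Federer}, a map is differentiable at almost every point where this upper limit is finite.

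\emph{Lusin's (N) property.} It is enough to consider null sets $E\subset\subset\Omega$. Given $\varepsilon>0$, choose an open set $U$ with $E\subset U\subset\Omega$ and $\int_U\theta<\varepsilon$. Write $U$ as a countable union of dyadic cubes $Q_i$ with disjoint interiors. The sets $f(Q_i)$ cover $f(E)$, and \eqref{RR} gives
\[
\sum_i(\diam f(Q_i))^n\leq C(n,b)\,\varepsilon.
\]
Since $\varepsilon$ is arbitrary, $\mathcal H^n(f(E))=0$.
\end{proof}

\begin{remark}
Our argument does not give the best value of $c_1$. It is observed in \cite[Remark 1]{HT} that for $n=2$ and $\omega=dx\wedge dy$ the sharp condition $\lambda>2$ suffices. That refinement rests on the optimal planar theorem \cite{AGRS}, which we do not reprove. Applied to $(f_1,f_2)$, it gives $J\log^a(e+J)\in L^1_{loc}$ for $J=\star f^*\omega$ and all $a<\lambda$. With this input, \eqref{pointwise} gives $|Df|^2\log^{a-1}(e+|Df|)\in L^1_{loc}$, and the proof above applies whenever $\lambda>2$.
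\end{remark}

\end{document}
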